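\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Finiteness of Lorentzian spin foam vertices\\ with timelike faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the vertex amplitude of the Conrady--Hnybida spin foam model converges absolutely in the presence of timelike faces, the case left open by Han, Kami\'nski and Liu. The boundary states of such faces lie in the continuous spectrum of the restriction from $SL(2,\C)$ to $SU(1,1)$, and are neither bounded nor square integrable. Convergence holds for the canonical basis on every $3$-edge-connected graph. It holds for the coherent states of arbitrary nondegenerate polyhedra if the graph also has no cut node, and in particular for the $4$-simplex.

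The proof rests on an inequality which bounds the amplitude of a graph by integrals attached to single nodes. Examples show that the hypotheses cannot be dropped. As an application, the smearing of the coherent states can be removed.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A spin network for a group $G$ is a finite graph with a unitary representation of $G$ on each link and a vector at each end of each link. To evaluate it, one moves the vectors at a node $v$ by a common element $g_v\in G$, takes inner products along the links, and integrates over the $g_v$. For compact $G$ this is a contraction of tensors. For noncompact $G$ one of the $g_v$ has to be frozen, and the remaining integral converges only if the matrix coefficients decay fast enough.

A second difficulty appears when the vectors are selected by restriction to a noncompact subgroup $H$. A representation of $H$ in the continuous spectrum does not embed into the Hilbert space. It is mapped only to distribution vectors, by the adjoint of a \emph{symmetry breaking operator}, so even the inner products need justification.

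Both difficulties occur for the pair
\[
 (G,H)=(SL(2,\C),SU(1,1)).
\]
Here the evaluation is the vertex amplitude of the spin foam model of Conrady and Hnybida \cite{CH,Co}, which extends the EPRL model of quantum gravity \cite{EPRL} to cells with timelike faces.

\medskip

Let $\Gamma=(V,E)$ be the graph dual to the boundary of a $4$-cell, so that nodes are polyhedra and links are faces. A link $e$ carries a unitary principal series representation of $G$. It is realized on functions on $\C^2\setminus\{0\}$ with
\begin{equation}\label{eqn:hom}
 \Psi(re^{i\phi}z)=r^{i\rho-2}e^{in\phi}\Psi(z)\qquad(r>0,\ \phi\in\R),
\end{equation}
where $\rho\in\R$ and $n\in\mathbb{Z}$ depend on $e$. At each end $v$ of $e$ we are given such a function $\Psi_{ve}$, called a \emph{state}. Put $S=\mathbb{P}^1(\C)$, fix a node $v_0$, and set $g_{v_0}=1$. The vertex amplitude is
\begin{equation}\label{eqn:A}
 A_\Gamma(\Psi)=\int_{G^{V\setminus\{v_0\}}}\int_{S^E}\ \prod_{e=(v,w)}
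 \overline{\Psi_{ve}(g_v^{-1}z_e)}\,\Psi_{we}(g_w^{-1}z_e)\,dz\,dg,
\end{equation}
with each $z_e$ represented by a unit vector. We say that it \emph{converges absolutely} if the integrand is integrable in all variables jointly.

Baez and Barrett \cite{BB} proved convergence for the $4$-simplex with $SU(2)$-invariant states, and conjectured it for all $3$-edge-connected graphs. Engle and Pereira \cite{EP} treated the EPRL $4$-simplex, and Kami\'nski \cite{Ka} proved the conjecture for both models. For the extended model, finiteness was listed as an open problem in \cite{KKS}. Han, Kami\'nski and Liu \cite{HKL} solved it for timelike polyhedra all of whose faces are spacelike. In all these cases the states are bounded on the unit sphere, and each link factor is dominated by the Harish-Chandra function $t/\sinh t$.

A timelike face carries a continuous series representation of $H$. Its states are not normalizable, and this domination is not available. Their amplitudes have been studied by stationary phase methods by Liu and Han \cite{LH} and by Sim\~ao and Steinhaus \cite{SS}, and it was observed in \cite{LH} that the states blow up to order $\frac12$ along a circle in $S$. The convergence of \eqref{eqn:A} with timelike faces remained open, see \cite[Section 6]{HKL}. The purpose of this article is to prove it.

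\medskip

We realize the continuous series on the $H$-invariant circle $S_0\subset S$, whose points are the null directions of $\R^{2,1}$. The state of a timelike face is the image of a vector $\varphi$ under an integral operator $Y$, described in Section \ref{sec:sbo}. We consider three kinds of states.
\begin{itemize}
\item \emph{Regular states}: $\varphi$ is a bounded function, for instance a smooth vector or a member of the canonical basis. These states have no poles. The bounded states of spacelike faces are also counted as regular.
\item \emph{Coherent states}: $\varphi$ is a generalized eigenvector of a boost generator with real eigenvalue, as in \cite{CH,LH}. The \emph{poles} are the two fixed points of the boost, that is, the two null directions in the face.
\item \emph{Null states}: $\varphi$ is a delta function, as in \cite[(2.25)]{SS}. The \emph{pole} is its support.
\end{itemize}

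\begin{theorem}[the $4$-simplex]\label{thm:I1}
Let $\Gamma$ be the complete graph on five nodes, with any assignment of spacelike and timelike tetrahedra and triangles and any representation labels. Then $A_\Gamma(\Psi)$ converges absolutely in each of the following cases.
\begin{enumerate}
\item[{\rm (1)}] All states are regular.
\item[{\rm (2)}] All states are regular or coherent, and in no tetrahedron do all four states have a common pole.
\item[{\rm (3)}] The states are regular, coherent or null, and no two states of the same tetrahedron have a common pole.
\end{enumerate}
\end{theorem}

If all states of a polyhedron are coherent and have a common pole, then all face normals are orthogonal to one null vector. Thus the condition in (2) holds for every nondegenerate tetrahedron.

For polyhedra with more faces we use the following conditions on the family of states at a node.
\begin{description}
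\item[(A)] No state is null, and no point is a pole of all the states.
\item[(B)] No two states have a common pole, and at most five states are null.
\end{description}

\begin{theorem}[general graphs, see Theorem \ref{thm:main}]\label{thm:I2}
Let $\Gamma$ be $3$-edge-connected and without cut nodes, and let all states be regular, coherent or null. If every node satisfies {\rm (A)} or {\rm (B)}, then $A_\Gamma(\Psi)$ converges absolutely. The same is true for a $3$-edge-connected graph with cut nodes, provided that the hypothesis holds in each of its blocks.
\end{theorem}

Regular states satisfy both conditions in every block. Hence Theorem \ref{thm:I2} contains the convergence theorems for the vertex in \cite{Ka,HKL}. The limits of the theorem are as follows.

\begin{theorem}[divergent cases, see Section \ref{sec:div}]\label{thm:I3}
Absolute convergence fails in each of the following cases.
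\begin{enumerate}
\item[{\rm (1)}] $\Gamma$ is not $3$-edge-connected, and all states are nonzero almost everywhere.
\item[{\rm (2)}] The states at some node are all coherent with the same pair of poles, and all states are nonzero almost everywhere.
\item[{\rm (3)}] $\Gamma$ consists of two nodes joined by six links, and each link carries the same nonzero null state at both ends.
\end{enumerate}
\end{theorem}

In particular, the number five in (B) is optimal.

\medskip

Our proof estimates the nodes rather than the links. For a nonnegative function $f$ on $S$, regarded as a half-density, let $\Phi[f](g)$ be the inner product of $f$ with its translate by $g$. We set
\begin{equation}\label{eqn:N}
 N(f_1,\dots,f_m)=\int_G\prod_{i=1}^m\Phi[f_i](g)\,dg .
\end{equation}
This is the amplitude of a \emph{dipole}, the graph obtained by gluing a node to a copy of itself. Write $I_\Gamma(f)$ for the integral \eqref{eqn:A} formed with nonnegative half-densities $f_{ve}$.

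\begin{theorem}[reduction to dipoles, see Section \ref{sec:red}]\label{thm:I4}
Let $\Gamma$ be $3$-edge-connected and without cut nodes, and let $r>1$. There is a constant $C=C(\Gamma,r)$ such that
\[
 I_\Gamma(f)\le C\prod_{v\in V}N\bigl((f_{ve}^{\,r})_{e\ni v}\bigr)^{\frac1{2r}}
\]
for all nonnegative Borel functions $f_{ve}$ on $S$.
\end{theorem}

The article concerns a single vertex with fixed boundary data. We do not treat the sums over internal labels of a larger complex.

\bigskip

The material is arranged as follows. In Section \ref{sec:main} we deduce a quantitative form of Theorem \ref{thm:I2} from results proved later. Section \ref{sec:sbo} determines the operators $Y$ from their distribution kernels and reads off the singularities of the states. Theorem \ref{thm:I4} is proved in Section \ref{sec:red}. Section \ref{sec:coef} gives pointwise bounds for the functions $\Phi[f]$, and Section \ref{sec:dip} uses them to show that the dipole integrals converge. Section \ref{sec:div} contains the divergent examples, and Section \ref{sec:appl} is an application to regularized amplitudes.

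\medskip
\noindent{\bf Notation.}\enspace
Graphs are finite and connected, with at least two nodes and no loops. Multiple links are allowed. A graph is $3$-edge-connected if it stays connected after the removal of at most two links. A \emph{block} is a maximal connected subgraph without a cut node of its own. We write $X\lesssim X'$ if $X\le CX'$ for a constant $C$, and $X\asymp X'$ if the reverse estimate holds too.

\section{Convergence of vertex amplitudes}\label{sec:main}

In this section we prove Theorems \ref{thm:I1} and \ref{thm:I2}, taking for granted Theorem \ref{thm:I4}, Proposition \ref{prop:type} and Theorem \ref{thm:dip}.

\subsection{Half-densities on the sphere}

Let $K=SU(2)$, and give $S$ the $K$-invariant probability measure. For nonzero $z,w\in\C^2$ we put
\[
 [z,w]=z_1w_2-z_2w_1,\qquad \delta(z,w)=\frac{|[z,w]|}{\|z\|\,\|w\|}.
\]
The bracket is $G$-invariant, and $\delta\le1$ is the chordal metric on $S$. After conjugation by an element of $K$ we may take $H=SL(2,\R)$. It preserves $Q(z)=\operatorname{Im}(z_1\overline{z_2})$, and its orbits on $S$ are the circle $S_0=\mathbb{P}^1(\R)$ and the discs $S_\pm=\{\pm Q>0\}$. Let $d(z)$ be the distance from $z$ to $S_0$. Then $d\asymp|Q|$ on unit vectors.

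A \emph{half-density} on $S$ is a Borel function $f:\C^2\setminus\{0\}\to[0,\infty]$ with $f(\lambda z)=|\lambda|^{-2}f(z)$. A \emph{density} is defined with the exponent $-4$, and its integral over $S$ is $G$-invariant. On a product $S^J$ we require the same homogeneity in each variable. The action is $\pi(g)f(z)=f(g^{-1}z)$.

Restriction to unit vectors identifies half-densities with functions on $S$. Powers $f^r$ always refer to this identification, and $\one$ denotes the constant function. As functions on $S$,
\begin{equation}\label{eqn:cocycle}
 \pi(g)f=(f\circ g^{-1})\,\pi(g)\one,\qquad \Phi[f](g)=\int_S f\,\pi(g)f .
\end{equation}

Put $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$. Every $g\in G$ is of the form $ka_tk'$ with $k,k'\in K$ and $t=t(g)\ge0$. Haar measure is a constant multiple of $\sinh^2t\,dk\,dt\,dk'$. We have $\pi(g)\one\le e^{t}$, and
\[
 \Xi(g):=\Phi[\one](g)=\frac{t}{\sinh t}.
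\]

For a $G$-invariant function $\chi\ge0$ on $S^E$ we set
\begin{equation}\label{eqn:I}
 I_\Gamma(f;\chi)=\int_{G^{V\setminus\{v_0\}}}\int_{S^E}\chi(z)\prod_{v\in V}\prod_{e\ni v}\pi(g_v)f_{ve}(z_e)\,dz\,dg ,
\end{equation}
so that $I_\Gamma(f)=I_\Gamma(f;1)$. Since $G$ is unimodular, \eqref{eqn:I} does not depend on $v_0$. Absolute convergence of \eqref{eqn:A} means $I_\Gamma(|\Psi|)<\infty$.

\subsection{Types of states}

For $\beta\in\{0,\frac12,1\}$ and $p\in S_0$ we define a function on $S$ by
\[
 u_{\beta,p}=d^{-1/2}\,\delta(\cdot,p)^{-\beta}\ \ge1 .
\]

\begin{definition}\label{def:type}
A state $\Psi$ has \emph{type} $0$, \emph{type} $\frac12$ \emph{with poles} $p,q$, or \emph{type} $1$ \emph{with pole} $p$, if $|\Psi|\le M\log(2/d)\,U$ on $S\setminus S_0$ for some constant $M$, where respectively
\[
 U=d^{-1/2},\qquad U=u_{\frac12,p}+u_{\frac12,q},\qquad U=u_{1,p}.
\]
The least such $M$ is denoted by $M(\Psi)$.
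\end{definition}

By Proposition \ref{prop:type}, regular, coherent and null states have types $0$, $\frac12$ and $1$. Conditions (A) and (B) make sense for arbitrary states of these types, if ``null'' is read as ``of type $1$''.

\subsection{The main estimate}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be $3$-edge-connected, and let the states have types $0$, $\frac12$ or $1$. Assume that in every block of $\Gamma$ every node satisfies {\rm (A)} or {\rm (B)}. Let $\eta>0$ be a lower bound for the distance between distinct poles at the same node. There are $r_1=r_1(\Gamma)>1$ and $C=C(\Gamma,\eta)$ such that
\[
 I_\Gamma(|\Psi|^r)\le C\prod_{v\in V}\prod_{e\ni v}M(\Psi_{ve})^r\qquad(1\le r\le r_1).
\]
In particular, $C$ does not depend on the representation labels.
\end{theorem}

\begin{proof}
If $v_0$ is a cut node, the integral \eqref{eqn:I} with $\chi=1$ splits into a product. By induction, $I_\Gamma$ is the product of the integrals of the blocks. A cut of a block extends to a cut of $\Gamma$ with the same links, so each block is $3$-edge-connected. We may therefore assume that $\Gamma$ has no cut node. We also normalize $M(\Psi_{ve})=1$.

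Every node has valence $m\ge3$. Let $\kappa>1$ be the smallest of the corresponding exponents $\kappa(m)$ in Theorem \ref{thm:dip}, and choose $1<r_1<\kappa'<\kappa$. The logarithm in Definition \ref{def:type} is dominated by any positive power of $u_{\beta,p}$. Hence $|\Psi_{ve}|^r$ is bounded by a constant times a sum of at most two functions $u_{\beta,p}^{\kappa'}$.

By multilinearity it suffices to bound $I_\Gamma(u^{\kappa'})$, where $u=(u_{ve})$ is obtained by selecting one pole of each state that has poles. Conditions (A) and (B) are inherited by every such selection. Theorem \ref{thm:I4}, with the exponent $\kappa/\kappa'$, gives
\[
 I_\Gamma(u^{\kappa'})\lesssim\prod_{v}N\bigl((u_{ve}^{\kappa})_{e\ni v}\bigr)^{\kappa'/(2\kappa)} .
\]
The right-hand side is bounded by Theorem \ref{thm:dip}.
\end{proof}

The case $r=1$ is Theorem \ref{thm:I2}. The complete graph on five nodes is $4$-valent, is $3$-edge-connected and has no cut node, so Theorem \ref{thm:I1} follows.

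\section{Symmetry breaking operators and boundary states}\label{sec:sbo}

The aim of this section is to show that the states of timelike faces have the types introduced above, whatever convention is used for the embedding $Y$.

\subsection{Distribution kernels}

Fix $(\rho,n)$ as in \eqref{eqn:hom}, and let $s\in\R$. The continuous series representation $\tau_s$ with matching parity acts on the smooth functions on $\R^2\setminus\{0\}$ such that
\[
 \varphi(\lambda x)=|\lambda|^{-1-2is}(\operatorname{sgn}\lambda)^n\varphi(x)\qquad(\lambda\in\R\setminus\{0\}).
\]
The simplicity constraints of the model relate $s$, $\rho$ and $n$, but we shall not need them. For $z\in\C^2$ with $\pm Q(z)>0$ we put
\begin{equation}\label{eqn:K}
 \cK^\pm(z,x)=|Q(z)|^{\frac{i\rho-1}2-is}\,\bigl|[z,x]\bigr|^{-1+2is}\Bigl(\frac{[z,x]}{|[z,x]|}\Bigr)^{n},
\end{equation}
and we put $\cK^\pm=0$ for all other $z$. These kernels are $H$-invariant and satisfy \eqref{eqn:hom} in $z$. For unit vectors,
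\begin{equation}\label{eqn:Kabs}
 |\cK^\pm(z,x)|\asymp d(z)^{-1/2}\delta(z,x)^{-1}\qquad(z\in S_\pm,\ x\in S_0),
\end{equation}
with absolute constants. They are therefore integrable on $S\times S_0$, and define $H$-homomorphisms
\[
 Y^\pm\varphi(z)=\int_{S_0}\cK^\pm(z,x)\varphi(x)\,dx .
\]
For $z\notin S_0$ this formula also makes sense when $\varphi$ is a distribution.

For $n=0$ the sum $\cK^++\cK^-$ is, up to normalization, the kernel of the regular symmetry breaking operator of Kobayashi and Speh \cite[Section 7.1]{KS}. For general $n$ the functions \eqref{eqn:K} appear in \cite[(2.21)]{SS}. The following argument uses the analysis of invariant kernels by their supports from \cite[Section 3]{KS}.

\begin{proposition}\label{prop:Y}
Every continuous $H$-homomorphism $Y$ from $\tau_s$ to the distributions satisfying \eqref{eqn:hom} is a linear combination of $Y^+$ and $Y^-$.
\end{proposition}

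\begin{proof}
The Schwartz kernel of $Y$ is an $H$-invariant distribution section over $S\times S_0$. The group $H$ is transitive on $S_+\times S_0$ and on $S_-\times S_0$, so on these sets the kernel is a constant multiple of $\cK^+$ and of $\cK^-$, respectively. After subtracting a combination of $Y^\pm$ we may assume that it is supported in $S_0\times S_0$.

Suppose that $Y\ne0$, and let $l$ be the maximal transversal order of the distributions $Y\varphi$ along $S_0$. The $l$-th derivative of the Dirac function of $Q$ is homogeneous of degree $-2l-2$. Its coefficient thus gives a nonzero $H$-homomorphism from $\tau_s$ to the distributions on $\R^2\setminus\{0\}$ of degree $i\rho+2l$. A suitably normalized Casimir element acts in degree $\ell$ by $(\ell+1)^2$. We get $(i\rho+2l+1)^2=(2is)^2$, which is impossible for real $\rho$ and $s$.
\end{proof}

\subsection{Pointwise bounds for the states}

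We first describe the coherent vectors. Up to conjugation in $H$, the boosts form the diagonal subgroup. On each open quadrant of $\R^2$ an eigenvector is a multiple of $|x_1|^a|x_2|^b$ with $a+b=-1-2is$. The eigenvalue of the self-adjoint generator is real exactly when $\operatorname{Re}a=\operatorname{Re}b$. An eigendistribution supported on an axis has $\operatorname{Re}(a-b)$ equal to an odd integer, so it does not occur. Hence the coherent vectors are the $H$-translates of the locally integrable functions
\begin{equation}\label{eqn:coh}
 \varphi_{s,\lambda}(x)=c(x)\,|x_1|^{-\frac12-is+i\lambda}\,|x_2|^{-\frac12-is-i\lambda}\qquad(\lambda\in\R),
\end{equation}
where $c$ is constant on each quadrant and $c(-x)=(-1)^nc(x)$. In particular, a coherent vector with poles $p,q$ satisfies
\begin{equation}\label{eqn:cohbd}
 |\varphi|\le M\bigl(\delta(\cdot,p)^{-1/2}+\delta(\cdot,q)^{-1/2}\bigr)\quad\text{on }S_0
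\end{equation}
for some $M$.

\begin{proposition}\label{prop:type}
Regular, coherent and null states have types $0$, $\frac12$ and $1$, respectively, with the poles specified in Section \ref{sec:intro}. If $|\varphi|\le M$, or if \eqref{eqn:cohbd} holds, then $M(Y^\pm\varphi)\lesssim M$ with an absolute constant.
\end{proposition}

\begin{proof}
The canonical and coherent states of spacelike faces are bounded \cite[Lemmas 3.3 and 3.4]{HKL}, and bounded states have type $0$. For null states the assertion is \eqref{eqn:Kabs}. For bounded $\varphi$ it follows from \eqref{eqn:Kabs} and
\begin{equation}\label{eqn:log}
 \int_{S_0}\delta(z,x)^{-1}dx\lesssim\log\frac2{d(z)} .
\end{equation}

For \eqref{eqn:cohbd}, put $\varepsilon=\delta(z,p)$ and consider $\int_{S_0}\delta(z,x)^{-1}\delta(x,p)^{-1/2}dx$. The part where $\delta(x,p)\ge\varepsilon/2$ is $\lesssim\varepsilon^{-1/2}\log(2/d(z))$ by \eqref{eqn:log}. On the other part $\delta(z,x)\ge\varepsilon/2$, so it contributes $\lesssim\varepsilon^{-1}\varepsilon^{1/2}$. The same estimates hold for $q$.
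\end{proof}

\section{Reduction to dipole graphs}\label{sec:red}

Throughout this section $\Gamma$ is $3$-edge-connected and has no cut node. For a configuration $z\in S^J$ of distinct points, let
\[
 R(z)=\max\frac{\delta(z_i,z_j)\,\delta(z_k,z_l)}{\delta(z_i,z_k)\,\delta(z_j,z_l)},
\]
where $i,j,k,l$ run over distinct elements of $J$. If $|J|=3$ we put $R=1$. The function $R\ge1$ is $G$-invariant, and it does not increase when points are forgotten.

The proof of Theorem \ref{thm:I4} has three steps.

\medskip\noindent
{\bf Step 1.}\enspace The dipoles control $I_\Gamma(f;R^{-\epsilon})$ for every $\epsilon>0$.

\noindent
{\bf Step 2.}\enspace $I_\Gamma(\one;R^{\epsilon_0})$ is finite for some $\epsilon_0>0$.

\noindent
{\bf Step 3.}\enspace H\"older's inequality cancels the two weights.
\medskip

We need two classical results on graphs.

\begin{fact}\label{fact:graph}
\begin{enumerate}
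\item[{\rm (1)}] {\rm (\cite{ET})} The nodes of a graph without cut nodes can be listed as $v_1,\dots,v_\ell$ so that $v_1$ and $v_\ell$ are adjacent, and every other node is adjacent both to an earlier node and to a later one.
\item[{\rm (2)}] {\rm (\cite{Ro})} A graph that stays connected after the removal of any one link can be built from any one of its nodes by successively attaching ears. An ear is a path whose ends, possibly equal, are old nodes, and whose links and interior nodes are new.
\end{enumerate}
\end{fact}

\subsection{Integration over configuration spaces}

Let $\Delta(z_1,z_2,z_3)=\delta(z_1,z_2)\delta(z_2,z_3)\delta(z_1,z_3)$. Then $\Delta^{-2}$ is a $G$-invariant density on $S^3$, and $G/\{\pm1\}$ acts simply transitively on triples of distinct points. We normalize Haar measure so that its image under an orbit map is $\Delta^{-2}dz$.

Let $|J|\ge3$, and let $\mu$ be an invariant density on $S^J$. Integrating out all but three of the variables leaves a constant multiple of $\Delta^{-2}$. We denote this constant, which may be infinite, by $\int_{S^J/G}\mu$. Our normalization gives the unfolding formula
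\begin{equation}\label{eqn:unfold}
 \int_{S^J/G}\Bigl(\int_G\pi(g)\nu\,dg\Bigr)=\int_{S^J}\nu
\end{equation}
for every density $\nu$. On configurations of distinct points every invariant density is such an average. Hence the constant does not depend on the choice of the three variables.

For an invariant half-density $T$ on $S^J$ we put $\|T\|^2=\int_{S^J/G}T^2$. Up to a constant, $\|T\|$ is the $L^2$-norm of the restriction of $T$ to a slice on which three variables are fixed. This restriction can be prescribed arbitrarily, so $\|T\|$ can be computed by duality.

To a node $v$ we attach the half-density $F_v=\bigotimes_{e\ni v}f_{ve}$ and its average $T_v=\int_G\pi(g)F_v\,dg$. By \eqref{eqn:unfold},
\begin{equation}\label{eqn:TN}
 \|T_v\|^2=N\bigl((f_{ve})_{e\ni v}\bigr),\qquad
 I_\Gamma(f;\chi)=\int_{S^E/G}\chi\prod_{v\in V}T_v .
\end{equation}

\subsection{Contraction of invariant half-densities}

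The next lemma is in the spirit of Haagerup's inequality \cite{Ha}: a trilinear form is bounded in $L^2$ up to a polynomial in the length.

\begin{lemma}\label{lem:tri}
Let $J=J_1\sqcup J_2\sqcup J_3$, where each $J_a$ is nonempty and $|J_a\cup J_b|\ge3$ for $a\ne b$. Let $T_{ab}$ be invariant half-densities on $S^{J_a\cup J_b}$. Then for $L\ge1$
\[
 \int_{S^J/G}1_{\{R\le e^L\}}\,T_{12}T_{23}T_{13}\lesssim L^{3/2}\,\|T_{12}\|\,\|T_{23}\|\,\|T_{13}\| .
\]
\end{lemma}

\begin{proof}
Choose $i_a\in J_a$ and three distinct points $q_a\in S$. We compute the left-hand side on the slice $z_{i_a}=q_a$ $(a=1,2,3)$. Let $x_a$ denote the remaining variables indexed by $J_a$.

Choose $j\in J_1\cup J_2$ different from $i_1$ and $i_2$. Let $\zeta$ be the projective coordinate on $S$ with values $0,\infty,1$ at $q_1,q_2,q_3$. On the set $\{R\le e^L\}$ we have $e^{-L}\le|\zeta(z_j)|\le e^L$. Let $F_{12}(x_1,x_2)$ be the restriction of $T_{12}$ to the slice, multiplied by the indicator function of this annulus. Integrating $z_j$ last, we obtain
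\[
 \int F_{12}^2=\|T_{12}\|^2\int_{e^{-L}\le|\zeta(z)|\le e^L}\Delta(q_1,q_2,z)^{-2}dz\lesssim L\,\|T_{12}\|^2,
\]
because the last measure is a constant multiple of $|\zeta|^{-2}d^2\zeta$.

Define $F_{23}$ and $F_{13}$ in the same way. Two applications of the Cauchy--Schwarz inequality give
\[
 \int F_{12}(x_1,x_2)F_{23}(x_2,x_3)F_{13}(x_1,x_3)\,dx\le\|F_{12}\|_{L^2}\|F_{23}\|_{L^2}\|F_{13}\|_{L^2},
\]
and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:step1}
For every $\epsilon>0$ we have $I_\Gamma(f;R^{-\epsilon})\le C(\Gamma,\epsilon)\prod_v\|T_v\|$.
\end{proposition}

\begin{proof}
List the nodes as in Fact \ref{fact:graph} (1). For $1\le i<\ell$ let $E_i$ be the set of links joining $\{v_1,\dots,v_i\}$ to the other nodes. Then $|E_i|\ge3$. For $1<i<\ell$ let $J_i^-$ and $J_i^+$ be the sets of links from $v_i$ to earlier and to later nodes, and put $J_i^0=E_{i-1}\cap E_i$. Then
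\[
 E_{i-1}=J_i^0\sqcup J_i^-,\qquad E_i=J_i^0\sqcup J_i^+ .
\]
The sets $J_i^\pm$ are nonempty, and $J_i^0$ contains a link from $v_1$ to $v_\ell$.

Fix $L\ge1$. We define invariant half-densities $U_i$ on $S^{E_i}$ by $U_1=T_{v_1}$ and
\[
 U_i=\int_{S^{J_i^-}}1_{\{R\le e^L\}}\,U_{i-1}T_{v_i}\qquad(1<i<\ell),
\]
where $R$ refers to the variables in $E_{i-1}\cup E_i$. Pairing $U_i$ with an arbitrary invariant half-density on $S^{E_i}$ gives an integral of the form in Lemma \ref{lem:tri}. By duality,
\[
 \|U_i\|\lesssim L^{3/2}\|U_{i-1}\|\,\|T_{v_i}\| .
\]
Each link outside $E_{\ell-1}$ lies in exactly one $J_i^-$. Therefore \eqref{eqn:TN} yields
\[
 I_\Gamma(f;1_{\{R\le e^L\}})\le\int_{S^{E_{\ell-1}}/G}U_{\ell-1}T_{v_\ell}
 \le\|U_{\ell-1}\|\,\|T_{v_\ell}\|\lesssim L^{3\ell/2}\prod_v\|T_v\| .
\]
Finally, $R^{-\epsilon}\le\sum_{L=1}^\infty e^{-\epsilon(L-1)}1_{\{R\le e^L\}}$, and the resulting series converges.
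\end{proof}

\subsection{The spherical integral with a weight}

The finiteness of $I_\Gamma(\one)$ is Kami\'nski's theorem \cite{Ka}. We need it with a small weight, and include a proof. The device of trading factors for larger exponents is due to Christensen \cite{Ch}.

\begin{proposition}\label{prop:step2}
There is $\epsilon_0>0$ such that $I_\Gamma(\one;R^{\epsilon_0})<\infty$.
\end{proposition}

\begin{proof}
For a link $e=(v,w)$ put $t_e=t(g_v^{-1}g_w)$ and $h_e=\pi(g_v)\one\cdot\pi(g_w)\one$. Let $\sigma=\sum_et_e$. Since $\Gamma$ is connected and $g_{v_0}=1$, we have $t(g_v)\le\sigma$ for all $v$. Hence
\[
 \|h_e\|_{L^1(S)}=\Xi(g_v^{-1}g_w)\lesssim(1+t_e)e^{-t_e},\qquad\|h_e\|_{L^\infty(S)}\le e^{2\sigma}.
\]
We have $R\le\max_{e\ne e'}\delta(z_e,z_{e'})^{-2}$, so $R^{\epsilon_0}\in L^q(S^E)$ if $\epsilon_0q<1$. For such $q$, H\"older's inequality gives
\[
 \int_{S^E}R^{\epsilon_0}\prod_eh_e(z_e)\,dz\lesssim\prod_e\|h_e\|_{L^1}^{1-1/q}\|h_e\|_{L^\infty}^{1/q}.
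\]
Put $a=1-\frac1{2|E|}$. We choose $q$ so large that the right-hand side is $\lesssim e^{-a\sigma}$, and then take $\epsilon_0<1/q$.

It remains to integrate $e^{-a\sigma}$. Let $b=a/(1-\frac1{|E|})>1$ and $\psi(g)=e^{-bt(g)}$. If $t_{e_0}$ is maximal, then $b\sum_{e\ne e_0}t_e\le a\sigma$. Thus
\[
 e^{-a\sigma}\le\sum_{e_0\in E}\ \prod_{e=(v,w)\ne e_0}\psi(g_v^{-1}g_w).
\]
The function $\psi$ is $K$-biinvariant, $\psi\le\Xi\le1$, and $c=\int_G\psi\,\Xi\,dg$ is finite because $b>1$. The mean value property of the spherical function $\Xi$ gives $\psi*\Xi=c\,\Xi$. Hence the $j$-fold convolution power of $\psi$ is at most $c^{j-1}$.

Fact \ref{fact:graph} (2) applies to $\Gamma$ with $e_0$ removed, starting from $v_0$. Integrate over the interior nodes of the ears, beginning with the last ear. An ear with $j$ links contributes at most $c^{j-1}$, so each term of the sum has a finite integral.
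\end{proof}

\subsection{Proof of Theorem \ref{thm:I4}}

Let $\frac1r+\frac1{r'}=1$ and $\epsilon=\epsilon_0r/r'$. By \eqref{eqn:cocycle},
\[
 \pi(g)f=\bigl(\pi(g)f^r\bigr)^{1/r}\bigl(\pi(g)\one\bigr)^{1/r'} .
\]
H\"older's inequality in \eqref{eqn:I} therefore gives
\[
 I_\Gamma(f)\le I_\Gamma(f^r;R^{-\epsilon})^{1/r}\,I_\Gamma(\one;R^{\epsilon_0})^{1/r'} .
\]
The theorem follows from \eqref{eqn:TN} and Propositions \ref{prop:step1} and \ref{prop:step2}. \qed

\section{Matrix coefficients of singular half-densities}\label{sec:coef}

We now estimate $\Phi[f]$ when $f$ is slightly less singular than $u_{\beta,p}$ along the circle. Only the constant in the estimate will depend on how close the exponent is to $\frac12$. This is what allows us to pass beyond $\frac12$ in Section \ref{sec:dip}.

\subsection{Statement of the estimate}

Let $e_1,e_2$ be the standard basis of $\C^2$. For $g=ka_tk'$ we define two points of $S$ by $\omega=ke_1$ and $\omega'=k'^{-1}e_2$. For $p\in S_0$, represented by a unit vector, we set
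\[
 D=d(\omega)d(\omega')+e^{-t},\qquad
 D_p=\delta(\omega,p)\delta(\omega',p)+e^{-t},\qquad
 c_p(g)=[p,gp].
\]
Write $k^{-1}p=(x_1,x_2)$ and $k'p=(y_1,y_2)$. Then $c_p=e^{-t/2}x_1y_2-e^{t/2}x_2y_1$, where $|x_2|=\delta(\omega,p)$ and $|y_1|=\delta(\omega',p)$. Consequently
\begin{equation}\label{eqn:cD}
 e^{-t/2}|c_p|\le D_p\le e^{-t/2}|c_p|+2e^{-t}.
\end{equation}
Also $|c_p|\le\|gp\|\le e^{t/2}$. We define
\begin{equation}\label{eqn:Wb}
 W_{\beta,p}(g)=(1+t)\,e^{-t}D^{-1/2}\times
 \begin{cases}
 D_p^{-\beta}&\text{if }\beta=0,\frac12,\\
 e^{t/2}|c_p|^{-1}&\text{if }\beta=1.
 \end{cases}
\end{equation}

\begin{proposition}\label{prop:coef}
Let $0<\kappa_0<1$. Then $\Phi[u_{\beta,p}^{\kappa_0}]\le C(\kappa_0)\,W_{\beta,p}$ on $G$.
\end{proposition}

\subsection{Integrals over balls}

Let $B(x,\varepsilon)$ denote the closed ball for the metric $\delta$.

\begin{lemma}\label{lem:ball}
Let $0<\kappa_0<1$ and $\gamma\in\{0,1\}$. For $x,q\in S$ and $0<\varepsilon\le3$,
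\[
 \int_{B(x,\varepsilon)}d^{-\kappa_0}\,\delta(\cdot,q)^{-\gamma}
 \le C(\kappa_0)\,\varepsilon^2\,(d(x)+\varepsilon)^{-1}\,(\delta(x,q)+\varepsilon)^{-\gamma}.
\]
\end{lemma}

\begin{proof}
Integration transversal to $S_0$ gives
\begin{equation}\label{eqn:mass}
 \int_{B(y,\varrho)}d^{-\kappa_0}\lesssim\varrho^2(d(y)+\varrho)^{-\kappa_0}\qquad(y\in S,\ 0<\varrho\le9).
\end{equation}
As $d(x)+\varepsilon\le4$, this proves the lemma if $\gamma=0$ or if $\delta(x,q)\ge2\varepsilon$.

In the remaining case $B(x,\varepsilon)\subset B(q,3\varepsilon)$ and $d(q)+\varepsilon\asymp d(x)+\varepsilon$. Decompose $B(q,3\varepsilon)$ into annuli of outer radii $\varrho_l=3\varepsilon2^{-l}$. By \eqref{eqn:mass}, the integral is
\[
 \lesssim\sum_{l\ge0}\varrho_l\,(d(q)+\varrho_l)^{-\kappa_0}
 \lesssim\varepsilon\,(d(q)+\varepsilon)^{-\kappa_0}\sum_{l\ge0}2^{-l(1-\kappa_0)},
\]
which gives the required bound.
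\end{proof}

\subsection{Proof of Proposition \ref{prop:coef}}

Put $h=d^{-\kappa_0/2}$ and $f=h\,\delta(\cdot,p)^{-\beta}$. Since $u_{\beta,p}^{\kappa_0}\le f$, it suffices to estimate $\Phi[f]$.

For $z\in S$ write $k^{-1}z=(z_1,z_2)$. Then
\[
 \delta(z,\omega)\le\min(1,|z_2/z_1|),\qquad
 \delta(g^{-1}z,\omega')\le\min(1,e^{-t}|z_1/z_2|).
\]
Let $\xi(z)$ be the point of $[0,t]$ nearest to $\log|z_1/z_2|$. We partition $S$ into the sets $Z_j=\{j\le\xi<j+1\}$, for integers $0\le j\le t$. With $\varepsilon=e^{-j}$ and $\varepsilon'=e^{j+1-t}$ we have
\begin{equation}\label{eqn:Z}
 Z_j\subset B(\omega,\varepsilon),\qquad g^{-1}Z_j\subset B(\omega',\varepsilon'),\qquad\varepsilon\varepsilon'=e^{1-t}.
\end{equation}
We shall use the inequality $(a+\varepsilon)(b+\varepsilon')\ge ab+e^{-t}$ for $a,b\ge0$.

\medskip\noindent
{\bf Case I.}\enspace $\beta=0$ or $\frac12$.

By the Cauchy--Schwarz inequality, \eqref{eqn:Z} and Lemma \ref{lem:ball},
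\[
 \int_{Z_j}f\,\pi(g)f\le\|f\|_{L^2(B(\omega,\varepsilon))}\|f\|_{L^2(B(\omega',\varepsilon'))}
 \lesssim e^{-t}D^{-1/2}D_p^{-\beta}.
\]
There are at most $1+t$ values of $j$, so the assertion follows.

\medskip\noindent
{\bf Case II.}\enspace $\beta=1$.

Now $f$ is not square integrable, and we first separate the singularities at $p$ and $gp$. For real $s$ put
\[
 \|z\|_s=\|a_s^{-1}k^{-1}z\|,\qquad\delta_s(z,w)=\frac{|[z,w]|}{\|z\|_s\|w\|_s}.
\]
Each $\delta_s$ is a metric on $S$. We have $\|z\|_0=\|z\|$ and $\|z\|_t=\|g^{-1}z\|$, and also $\|z\|_0\|z\|_t\le e^{t/2}\|z\|_j^2$. Therefore
\begin{align}
 \frac1{\delta(z,p)\,\delta(g^{-1}z,p)}
 &\le\frac{e^{t/2}\|z\|_j^2}{|[z,p]|\,|[z,gp]|}
 =\frac{e^{t/2}}{|c_p|}\cdot\frac{\delta_j(p,gp)}{\delta_j(z,p)\,\delta_j(z,gp)}\notag\\
 &\le\frac{e^{t/2}}{|c_p|}\Bigl(\frac1{\delta_j(z,p)}+\frac1{\delta_j(z,gp)}\Bigr).\label{eqn:sep}
\end{align}

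We claim that for $z\in Z_j$ and any $q\in S$,
\begin{equation}\label{eqn:dj}
 \frac1{\delta_j(z,q)}\lesssim1+\frac{\varepsilon}{\delta(z,q)},\qquad
 \frac1{\delta_j(z,q)}\lesssim1+\frac{\varepsilon'}{\delta(g^{-1}z,g^{-1}q)} .
\end{equation}
Indeed, a unit vector $w$ satisfies $\|w\|_j\le\varepsilon^{1/2}+\varepsilon^{-1/2}\delta(w,\omega)$. For unit representatives of $z$ and $q$, \eqref{eqn:Z} then gives $\|z\|_j\le2\varepsilon^{1/2}$ and $\|q\|_j\le2\varepsilon^{1/2}+\varepsilon^{-1/2}\delta(z,q)$. This is the first estimate. The second follows in the same way from
\[
 \|w\|_j\lesssim\varepsilon'^{1/2}+\varepsilon'^{-1/2}\delta(g^{-1}w,\omega')\qquad(\|w\|_t=1).
\]

By \eqref{eqn:dj}, the Cauchy--Schwarz inequality and Lemma \ref{lem:ball},
\begin{align*}
 \int_{Z_j}\frac{h\,\pi(g)h}{\delta_j(\cdot,q)}
 &\lesssim\Bigl(\int_{B(\omega,\varepsilon)}h^2\Bigl(1+\frac{\varepsilon}{\delta(\cdot,q)}\Bigr)\Bigr)^{\frac12}
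 \Bigl(\int_{B(\omega',\varepsilon')}h^2\Bigl(1+\frac{\varepsilon'}{\delta(\cdot,g^{-1}q)}\Bigr)\Bigr)^{\frac12}\\
 &\lesssim e^{-t}D^{-1/2},
\end{align*}
uniformly in $q$. We apply this with $q=p$ and $q=gp$, use \eqref{eqn:sep}, and sum over $j$. This completes the proof. \qed

\section{Convergence of dipole integrals}\label{sec:dip}

Let $m\ge3$ and $u_i=u_{\beta_i,p_i}$ for $1\le i\le m$. We call $p_i$ the pole of $u_i$ if $\beta_i>0$, and we call $u_i$ null if $\beta_i=1$. In this section we prove:

\begin{theorem}\label{thm:dip}
Suppose that $u_1,\dots,u_m$ satisfy {\rm (A)} or {\rm (B)}, and that distinct poles are at distance at least $\eta$. There is $\kappa(m)>1$ such that
\[
 N(u_1^\kappa,\dots,u_m^\kappa)\le C(m,\eta)\qquad\text{for }0\le\kappa\le\kappa(m).
\]
\end{theorem}

\subsection{Integrability of the majorant}

Put $W=\prod_iW_{\beta_i,p_i}$ and $c_i=c_{p_i}$. The point $p_i$ plays no role when $\beta_i=0$. In case (B) we choose these free points so that all the $p_i$ are separated by a distance depending only on $m$ and $\eta$.

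\begin{lemma}\label{lem:W}
For $1\le r\le1+\frac1{10m}$ we have $\int_Ge^{t/4}\,W^r\,dg\le C(m,\eta)$.
\end{lemma}

\begin{proof}
Let $\Omega\subset G$ be the set where $|c_i|\ge e^{-t/2}$ for all $i$ with $\beta_i=1$. In case (A) we have $\Omega=G$, and only Step 1 is needed. In Steps 2 and 3 we assume (B).

\medskip\noindent
{\bf Step 1.}\enspace The set $\Omega$.

For a pole $p$ let $b(p)$ be the sum of the $\beta_i$ with $p_i=p$. We first check that
\begin{equation}\label{eqn:b}
 \sum_p\max(b(p)-1,0)\le\frac{m-3}2 .
\end{equation}
In case (B) the sum is zero. In case (A) we have $b(p)\le\frac{m-1}2$ for every $p$, and $\sum_pb(p)\le\frac m2$. The first bound gives \eqref{eqn:b} if at most one term is nonzero, and the second gives it otherwise.

By \eqref{eqn:cD}, $e^{t/2}|c_i|^{-1}\le3D_{p_i}^{-1}$ on $\Omega$ when $\beta_i=1$. Hence on $\Omega$
\[
 W\lesssim W_0:=(1+t)^me^{-mt}D^{-m/2}\prod_pD_p^{-b(p)}\lesssim e^{mt}.
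\]
Each of $D$ and $D_p$ is at least as large as both of its summands, so
\begin{align*}
 D^{-m/2}&\le e^{(\frac m2-\frac9{10})t}\bigl(d(\omega)d(\omega')\bigr)^{-9/10},\\
 D_p^{-b(p)}&\le e^{\max(b(p)-1,0)\,t}\bigl(\delta(\omega,p)\delta(\omega',p)\bigr)^{-\min(b(p),1)} .
\end{align*}
The function $d^{-9/10}\prod_p\delta(\cdot,p)^{-1}$, with the product taken over distinct poles, is integrable on $S$. With \eqref{eqn:b} we obtain
\[
 \int_{K\times K}W_0(ka_tk')\,dk\,dk'\lesssim(1+t)^me^{-12t/5}.
\]
Since $W_0^r\lesssim e^{t/10}W_0$ and $2+\frac14+\frac1{10}<\frac{12}5$, the integral over $\Omega$ is finite.

\medskip\noindent
{\bf Step 2.}\enspace A bounded set $\{t\le t_0\}$.

Here $W\lesssim\prod_{\beta_i=1}|c_i|^{-1}$. The $c_p$ are bounded, so by adding factors for further well separated points we may suppose that this product has exactly five factors. Keeping the three largest, we get
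\[
 W^r\lesssim\sum|c_pc_{p'}c_{p''}|^{-5r/3},
\]
a sum over triples of distinct points. Note that $5r/3<2$.

After conjugation, the three points are represented by $(1,0)$, $(0,1)$ and $(1,1)$, in any order we like. The three functions are then constant multiples of
\begin{equation}\label{eqn:three}
 g_{21},\qquad g_{12},\qquad g_{21}-g_{12}+g_{22}-g_{11}.
\end{equation}
Near a zero of $g_{21}$, the entries $g_{11},g_{12},g_{21}$ are holomorphic coordinates on $G$. All three functions vanish only at $g=\pm1$, and there they are themselves coordinates. So their product defines a divisor with normal crossings, and its modulus to the power $-5r/3$ is locally integrable. The conjugating elements range over a compact set determined by $m$ and $\eta$, so the bound is uniform.

\medskip\noindent
{\bf Step 3.}\enspace The set $\{t>t_0\}\setminus\Omega$, for large $t_0$.

We may assume that $|c_1|<e^{-t/2}$, and that $|c_2|$ is the smallest of the other $|c_i|$. From $D\ge e^{-t}$, $|c_i|\le e^{t/2}$ and \eqref{eqn:cD} we get
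\[
 W_{\beta_i,p_i}\le(1+t)|c_i|^{-1}\qquad\text{for every }i .
\]
By \eqref{eqn:three}, any three of the $c_i$ determine the traceless part of $g$. As $\det g=1$, this implies
\[
 e^{t/2}\lesssim1+|c_1|+|c_2|+|c_i|\qquad(i\ge3).
\]
For $t_0$ large it follows that $|c_i|\gtrsim e^{t/2}$ for $i\ge3$. Since $m\ge3$,
\[
 W\lesssim(1+t)^me^{-t/2}|c_1c_2|^{-1}.
\]

Consider the shell $l\le t<l+1$, with $l\ge1$. After conjugation, $c_1$ and $c_2$ are multiples of $g_{21}$ and $g_{12}$. All entries are $\lesssim e^{l/2}$, and $|g_{21}|\lesssim e^{-l/2}$. Haar measure is a multiple of $|g_{11}|^{-2}d^2g_{11}\,d^2g_{12}\,d^2g_{21}$. The relation $g_{11}g_{22}=1+g_{12}g_{21}$ gives
\[
 e^{-l/2}|1+g_{12}g_{21}|\lesssim|g_{11}|\lesssim e^{l/2}.
\]
Thus the integral over $g_{11}$ is $\lesssim l+\log^+|1+g_{12}g_{21}|^{-1}$. The mean of the second term over the argument of $g_{12}$ is bounded. Hence the integral of $|c_1c_2|^{-r}$ over our part of the shell is
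\[
 \lesssim l\cdot e^{(2-r)l/2}\cdot e^{-(2-r)l/2}=l .
\]
This part therefore contributes $\lesssim l^{mr+1}e^{l/4-rl/2}$, which is summable in $l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dip}}

The function $u_i^{5/4}\le d^{-5/8}\delta(\cdot,p_i)^{-5/4}$ is integrable on $S$, because $\frac58<1$ and $\frac58+\frac54<2$. The $K$-average of a half-density $f$ is $\|f\|_{L^1}\one$. Hence
\begin{equation}\label{eqn:L1}
 \int_Ge^{-2t}\,\Phi[u_i^{5/4}]\,dg=\|u_i^{5/4}\|_{L^1}^2\int_Ge^{-2t}\,\Xi\,dg<\infty .
\end{equation}

Choose $0<\theta<1/m$, depending only on $m$, so small that
\[
 r:=\frac{1-\theta}{1-m\theta}\le1+\frac1{10m},\qquad\frac{2m\theta}{1-m\theta}\le\frac14 .
\]
Put $\kappa_0=1-\frac\theta8$ and $\kappa=(1-\theta)\kappa_0+\frac54\theta$. Then $\kappa\ge1+\frac\theta8$. H\"older's inequality on $S$ and Proposition \ref{prop:coef} give
\[
 \prod_i\Phi[u_i^\kappa]\le\prod_i\Phi[u_i^{\kappa_0}]^{1-\theta}\,\Phi[u_i^{5/4}]^\theta
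 \lesssim W^{1-\theta}e^{2m\theta t}\prod_i\bigl(e^{-2t}\Phi[u_i^{5/4}]\bigr)^\theta .
\]
We now apply H\"older's inequality on $G$, with the exponent $\frac1{1-m\theta}$ for $W^{1-\theta}e^{2m\theta t}$ and $\frac1\theta$ for each of the other factors:
\[
 N(u_1^\kappa,\dots,u_m^\kappa)\lesssim\Bigl(\int_Ge^{t/4}W^r\,dg\Bigr)^{1-m\theta}\prod_i\Bigl(\int_Ge^{-2t}\Phi[u_i^{5/4}]\,dg\Bigr)^\theta .
\]
This is bounded by Lemma \ref{lem:W} and \eqref{eqn:L1}. We take $\kappa(m)=\kappa$. Smaller exponents are covered because $u_i\ge1$. \qed

\section{Divergent amplitudes}\label{sec:div}

In this section we prove Theorem \ref{thm:I3}. Put $f_{ve}=|\Psi_{ve}|$. After integration over $S^E$, the integrand of $I_\Gamma(f)$ is the product of the link factors
\[
 \int_S\pi(g_v)f_{ve}\cdot\pi(g_w)f_{we}.
\]
In cases (1) and (2) these factors are everywhere positive. We shall use that an almost everywhere positive function on $G$ has infinite integral if it is invariant, on one side, under a closed noncompact subgroup.

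\begin{proof}[Proof of Theorem \ref{thm:I3}]
(1) There is a partition $V=V_0\sqcup V_1$, with $v_0\in V_0$, which is crossed by exactly $j\in\{1,2\}$ links. Choose $v_1\in V_1$, and write $g_v=gh_v$ for $v\in V_1$, where $h_{v_1}=1$. Only the $j$ crossing factors depend on $g$. Their integral over $g$ has the form
\[
 \int_{S^j}F(z)\int_G\pi(g)F'(z)\,dg\,dz
\]
with $F,F'$ positive almost everywhere. Almost every $z\in S^j$ has an open $G$-orbit. Its stabilizer contains a closed noncompact subgroup acting trivially on half-densities at $z$, namely a unipotent subgroup if $j=1$ and a complex torus if $j=2$. Hence the inner integral is infinite.

\medskip\noindent
(2) Let $v$ be the given node, and choose $v_0\ne v$. The states at $v$ transform by unitary characters under the same one-parameter group of boosts. So the $f_{ve}$ are invariant under this group, and the integrand is invariant under right translation of $g_v$ by it.

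\medskip\noindent
(3) Here $I_\Gamma(f)=N(f_1,\dots,f_6)$. By \eqref{eqn:Kabs}, $f_i\gtrsim u_{1,p_i}$ on at least one of the discs $S_\pm$. Let $g$ be at a small Riemannian distance $\varepsilon$ from the identity. Then $g^{-1}$ moves each point of $S$ by at most $C\varepsilon$. In that disc choose a ball of radius $\varepsilon$ whose centre is at distance $\lesssim\varepsilon$ from $p_i$ and at least $(C+2)\varepsilon$ from $S_0$. Both $f_i$ and $\pi(g)f_i$ are $\gtrsim\varepsilon^{-3/2}$ on this ball, so $\Phi[f_i](g)\gtrsim\varepsilon^{-1}$. The product of the six factors is $\gtrsim\varepsilon^{-6}$, which is not integrable near the identity because $\dim_\R G=6$.
\end{proof}

\section{Application to regularized amplitudes}\label{sec:appl}

Non-normalizable states are often replaced by wave packets or by truncations. The exponent $r_1>1$ in Theorem \ref{thm:main} shows that such regulators can be removed, even when the poles move.

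\begin{theorem}[continuity in the states]\label{thm:cont}
Fix $\Gamma$ and the labels $(\rho,n)$ of its links. Let $\Psi^{(j)}$ be a sequence of families of states which satisfy the hypotheses of Theorem \ref{thm:main} with the same $\eta$. Suppose that the constants $M(\Psi_{ve}^{(j)})$ are bounded, and that $\Psi^{(j)}_{ve}\to\Psi_{ve}$ almost everywhere. Then $A_\Gamma(\Psi)$ converges absolutely, and $A_\Gamma(\Psi^{(j)})\to A_\Gamma(\Psi)$.
\end{theorem}

\begin{proof}
Let $\nu$ be the measure on $G^{V\setminus\{v_0\}}\times S^E$ whose density is the integrand of $I_\Gamma(\one)$. It is finite by Theorem \ref{thm:main}. Write $A_\Gamma(\Psi^{(j)})=\int\phi_j\,d\nu$. By \eqref{eqn:cocycle},
\[
 \int|\phi_j|^{r_1}d\nu=I_\Gamma(|\Psi^{(j)}|^{r_1}),
\]
and this is bounded by Theorem \ref{thm:main}. So the $\phi_j$ are uniformly integrable. They converge almost everywhere, and hence in $L^1(\nu)$ by Vitali's theorem.
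\end{proof}

\begin{corollary}[removal of smearing]
In the setting of Theorem \ref{thm:I2}, replace each coherent state by its average over the parameters $(s,\lambda)$ in \eqref{eqn:K} and \eqref{eqn:coh}, with respect to a probability measure. The resulting amplitude converges absolutely. As the measures concentrate at the original parameters, it tends to $A_\Gamma(\Psi)$.
\end{corollary}

\begin{proof}
The poles and the bound in Proposition \ref{prop:type} do not depend on $(s,\lambda)$. At each point outside $S_0$ the state is continuous in $(s,\lambda)$. Thus Theorems \ref{thm:main} and \ref{thm:cont} apply.
\end{proof}

\begin{corollary}\label{cor:null}
For the $4$-simplex, the amplitude formed with null states $\cK^\pm(\cdot,x_{ve})$ on the timelike faces is a continuous function of the vectors $x_{ve}\in\R^2\setminus\{0\}$, on the open set where the poles in each tetrahedron are distinct.
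\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:cont} to a convergent sequence in this open set, using \eqref{eqn:Kabs}.
\end{proof}

\begin{remark}
Sim\~ao and Steinhaus also use dual states \cite[(2.26)]{SS}, which are first derivatives of $\cK^\pm(z,x)$ with respect to $x$. These are not locally integrable in $z$, so no statement of absolute convergence can hold for them. The corresponding amplitudes exist as distributional derivatives of the continuous function in Corollary \ref{cor:null}. We make no claim about their pointwise values.
\end{remark}

\end{document}
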